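\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ts}{T_{\mathrm{sing}}}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Singular time and singularity type]{Singular time and singularity type in the equivariant Lagrangian mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An equivariant Lagrangian in $\C^n$ with a closed embedded or starshaped profile curve forms a type-1 singularity if and only if its flow reaches the time prescribed by its monotonicity constant. Otherwise it pinches Lawlor necks. We deduce the optimal order of rotational symmetry that forces a type-1 singularity. Without equivariance, the equivalence fails for embedded monotone tori in $\C^n$, $n\ge4$.
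\end{abstract}

\maketitle

\section{Introduction}

Let $F_0:L\to\C^n$, $n\ge2$, be a closed Lagrangian immersion, and let $L_t$, $0\le t<\Ts$, be its maximal smooth mean curvature flow, with second fundamental form $A$. The singularity at $\Ts$ is of \emph{type-1} if $(\Ts-t)|A|^2$ is bounded, and of \emph{type-2} otherwise. The immersion is \emph{monotone} with constant $\eps>0$ if
\[
[H]=\eps[F_0^*\lambda],\qquad \lambda=\tfrac12(x\,dy-y\,dx),
\]
where $H$ is the mean curvature form. The Liouville class of $L_t$ is then $(\frac1\eps-t)[H]$, which singles out the time $1/\eps$.

Groh, Schwarz, Smoczyk and Zehmisch \cite[Theorem 1.11]{GSSZ} proved that an embedded type-1 singularity of an oriented monotone Lagrangian can occur only at this time. Neves \cite{Ne} showed that the tangent flows at earlier singularities are unions of special Lagrangian cones. We are concerned with the converse.

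\medskip
\emph{Does a flow with $\Ts=1/\eps$ have to end in a type-1 singularity?}
\medskip

We first consider the equivariant immersions studied in \cite{GSSZ},
\[
F:S^1\times S^{n-1}\to\C^n,\qquad F(x,p)=z(x)\,p,
\]
where $S^{n-1}\subset\R^n$ and the \emph{profile curve} $z:S^1=\R/2\pi\Z\to\C^*$ is a smooth immersion. For them the flow is equivalent to
\begin{equation}\label{flow}
\partial_tz=-f\nu,\qquad f=k+(n-1)\frac{\langle z,\nu\rangle}{|z|^2},
\end{equation}
where $\nu=-iz_x/|z_x|$ and $k$ is the curvature. The time $\Ts$ is the maximal time of existence of \eqref{flow} in $\C^*$; see \cite[Section 3]{GSSZ}. We orient the curve so that its winding number $\omega_0$ about the origin is nonnegative, and we write $z=re^{i\phi}$. The curve is \emph{starshaped} if $\langle z,\nu\rangle>0$, and \emph{tamed} if $f>0$.

\begin{definition}
Let $\Sigma=\{(r,\phi):r>0,\ \phi\in\R/2\pi\omega_0\Z\}$. This is the $\omega_0$-fold cover of $\C^*$, or the universal cover if $\omega_0=0$. A profile curve is \emph{simple} if it lifts to an embedded closed curve in $\Sigma$.
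\end{definition}

All embedded curves and all starshaped curves are simple. A simple curve generates a monotone Lagrangian with $\Ts\le1/\eps$ (Section \ref{sec:evol}). We denote the lifted solution of \eqref{flow} by $\gamma_t\subset\Sigma$ and its rescaling by
\begin{equation}\label{rescale}
\widetilde\gamma_s=\bigl(2(\Ts-t)\bigr)^{-1/2}\gamma_t,\qquad s=-\tfrac12\log(\Ts-t).
\end{equation}

\begin{theorem}\label{main1}
For every simple initial profile curve the following are equivalent:
\begin{itemize}
\item[(a)] the singularity is of type-1;
\item[(b)] $\Ts=1/\eps$;
\item[(c)] the profile curves converge to a point as $t\to\Ts$.
\end{itemize}
Moreover:
\begin{itemize}
\item[(i)] Suppose these conditions hold. If $\omega_0=0$, the curves shrink to a round point in $\C^*$. If $\omega_0\ge1$, they shrink to the origin, and $\widetilde\gamma_s$ converges smoothly as $s\to\infty$ to the circle $r=\sqrt n$ or to one of the closed self-similar curves of Anciaux \cite{Anc}.

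\item[(ii)] Suppose they fail. Then there are $N\ge1$ pairwise disjoint sectors
\[
\bigl\{|\phi-\phi_i|<\tfrac{\pi}{2n}\bigr\}\subset\Sigma,\qquad i=1,\dots,N,
\]
with $N<2n\omega_0$ if $\omega_0\ge1$, that have the following property. For every $R>0$ and all large $s$, the set $\widetilde\gamma_s\cap\{r\le R\}$ consists of $N$ arcs. As $s\to\infty$, the $i$-th arc converges locally smoothly in $\Sigma$ to the two rays bounding the $i$-th sector. Rescaled to have distance $1$ from the origin, it converges in $C^1_{\mathrm{loc}}$ to the Lawlor neck $r^n\cos n(\phi-\phi_i)=1$ in that sector.
\end{itemize}
\end{theorem}

None of these limits requires passing to a subsequence. For almost calibrated flows, which are never compact in $\C^n$, the formation of Lawlor necks was established by Wood \cite{Wo}, and for more general group actions by Madnick and Wood \cite{MW} and Lambert and Wood \cite{LW}. For $n=2$ and $\Ts<1/\eps$, Neves \cite{Ne} proved that connected components of the rescaled flow converge to a single special Lagrangian cone. The main new point here is that the necks can neither be nested nor fill the whole angle around the origin. This is what excludes a type-2 singularity at time $1/\eps$. We do not exclude that two of the sectors share a boundary ray.

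We call a profile curve with $\omega_0\ge1$ \emph{$l$-symmetric} if it has a parametrization with $z(x+2\pi/l)=e^{2\pi i\omega_0/l}z(x)$. By \cite[Theorem 1.15]{GSSZ}, a tamed, starshaped, $l$-symmetric curve with
\[
l\ge1+4n\omega_0
\]
develops a type-1 singularity modelled on a self-similar curve. We remove tameness, replace starshapedness by simplicity, identify the limit, and find the exact range of $l$.

\begin{theorem}\label{main2}
Let $n\ge2$, $\omega_0\ge1$ and $l\ge1$.
\begin{itemize}
\item[(i)] If $l\ge2n\omega_0$, every simple $l$-symmetric profile curve with winding number $\omega_0$ shrinks to the origin at $\Ts=1/\eps$. The singularity is of type-1, and the rescaled curves converge smoothly to the $\omega_0$-fold circle of radius $\sqrt n$.
\item[(ii)] If $l<2n\omega_0$, there is a tamed, starshaped, $l$-symmetric profile curve with winding number $\omega_0$ that develops a type-2 singularity at a time $\Ts<1/\eps$.
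\end{itemize}
\end{theorem}

In $\C^2$, for instance, every embedded profile curve with fourfold symmetry gives a flow that converges to the Clifford torus after rescaling. Simplicity cannot be dropped in (i), because adding small loops changes the rotation number, which the flow preserves.

The proof of (ii) also shows that every non-circular ellipse centred at the origin pinches necks, in every dimension. For $n=2$ these ellipses give Hamiltonian perturbations of the Clifford torus studied by Evans, Lotay and Schulze \cite{ELS}, who expected such a singularity.

Outside the equivariant class our question has a negative answer, even for flows that stay embedded and contract to a point.

\begin{theorem}\label{main3}
For every $n\ge4$ there is an embedded monotone Lagrangian torus in $\C^n$ whose flow stays embedded, shrinks to the origin at $\Ts=1/\eps$, and has a type-2 singularity.
\end{theorem}

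For $n=4$ the example is the Hopf lift of a flow in $\C P^3$ that becomes singular in infinite time. Su, Tsai and Wood \cite{STW} constructed infinite-time singularities in flat tori by gluing. Fujihara, Kajigaya and Wood \cite{FKW} proved smooth convergence of cohomogeneity-one flows in positive K\"ahler--Einstein manifolds under a regularity assumption on the moment map, which our example does not satisfy. We leave the question open for embedded, non-equivariant Lagrangians with $n=2,3$.

Section \ref{sec:prelim} collects the evolution equations and the facts about self-similar curves that we need. Theorems \ref{main1}, \ref{main2} and \ref{main3} are proved in Sections \ref{sec:sing}, \ref{sec:sym} and \ref{sec:torus}, respectively.

\section{Mean curvature flow of simple profile curves}\label{sec:prelim}

\subsection{Curves on surfaces}
Besides the maximum principle and interior estimates for uniformly parabolic equations, we use the following results.

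\begin{theorem}[Angenent \cite{An1}]\label{sturm}
Let $v$ solve $v_t=av_{xx}+bv_x+cv$ on $S^1\times[0,T)$, with smooth coefficients and $a>0$, and suppose that $v(\cdot,t)\not\equiv0$ for all $t$. Then the number of zeros of $v(\cdot,t)$ is finite for $t>0$, is nonincreasing, and drops whenever there is a multiple zero.
\end{theorem}

\begin{theorem}[Angenent \cite{An2}, Oaks \cite{Oa}, Zhu \cite{Zhu}]\label{aoz}
Let $\rho>0$ be a smooth function on an oriented Riemannian surface. Consider closed, initially embedded curves moving with velocity $-(k+\langle\nabla\log\rho,\nu\rangle)\nu$.
\begin{itemize}
\item[(i)] The curves stay embedded. Two solutions that never coincide have finitely many intersections for $t>0$. Their number is nonincreasing and drops at each time of tangency.
\item[(ii)] If the maximal time is finite and the curves stay in a compact set, they shrink to a round point. That is, they converge to a point and, magnified to constant area, converge smoothly to a circle.
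\end{itemize}
\end{theorem}

For this formulation see also \cite{MV,Vi}. Equation \eqref{flow} is the case $\rho=r^{n-1}$.

\subsection{Evolution equations}\label{sec:evol}
Let $\sigma$ be arclength. Define $\psi$ by $r_\sigma=\cos\psi$ and $r\phi_\sigma=\sin\psi$. Then $\langle z,\nu\rangle=r\sin\psi$ and $k=(\psi+\phi)_\sigma$, so that
\begin{equation}\label{alpha}
f=\alpha_\sigma,\qquad\alpha:=\psi+n\phi .
\end{equation}
Here $\alpha$ is the Lagrangian angle. The second fundamental form of $L_t$ satisfies
\begin{equation}\label{A}
|A|^2=k^2+3(n-1)r^{-2}\sin^2\psi .
\end{equation}
On invariant functions the Laplacian of $L_t$ is $\Delta=\partial_\sigma^2+(n-1)r^{-1}r_\sigma\partial_\sigma$. From $r_t=-f\sin\psi$, $r\phi_t=f\cos\psi$ and $(\psi+\phi)_t=f_\sigma$ one obtains
\begin{equation}\label{evol}
\begin{aligned}
(\partial_t-\Delta)r^2&=-2n, &\qquad (\partial_t-\Delta)\alpha&=0,\\
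(\partial_t-\Delta)\phi&=\frac2r\,r_\sigma\phi_\sigma, & (\partial_t-\Delta)\psi&=-\frac n{r^2}\sin2\psi .
\end{aligned}
\end{equation}
The function $v=\alpha_x$ solves an equation of the form $v_t=(av_x+bv)_x$. Hence the total variation $\int|f|\,d\sigma$ of $\alpha$ is nonincreasing. If $\omega_0=0$, then $\phi$ is real valued and stays bounded by the maximum principle.

From now on $\gamma_0$ is embedded in $\Sigma$, and so is every $\gamma_t$. If $\omega_0\ge1$, let $\Omega_t\subset\Sigma$ be the region between $\gamma_t$ and the origin. If $\omega_0=0$, let $\Omega_t$ be the disk bounded by $\gamma_t$, and orient $\gamma_t$ as its boundary. The theorem of turning tangents, applied in the conformal coordinates $(\log r,\phi)$, gives $\int d\psi=0$ in the first case and $\int d\psi=2\pi$ in the second. So $\int f\,d\sigma$ equals $2\pi n\omega_0$ or $2\pi$, respectively.

Since $H=f\,d\sigma$ and $F^*\lambda=\frac12r^2d\phi$, the Lagrangian is monotone with $\eps=|\Omega_0|^{-1}\int f\,d\sigma$, where $|\cdot|$ denotes area. Furthermore
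\begin{equation}\label{area}
|\Omega_t|=(1-\eps t)\,|\Omega_0| ,
\end{equation}
and in particular $\Ts\le1/\eps$.

\subsection{Self-similar solutions}
Put
\[
G(r)=r^ne^{-r^2/2},\qquad E=G(r)\sin\psi .
\]
The function $G$ increases on $(0,\sqrt n]$ and decreases on $[\sqrt n,\infty)$. By \eqref{alpha}, on any curve
\begin{equation}\label{E}
E_\sigma=G(r)\cos\psi\,(f-r\sin\psi).
\end{equation}
The self-similar curves are the solutions of $f=r\sin\psi$, so $E$ is constant on them.

For $0<a<\sqrt n$ let $r=U_a(\phi)$ be the solution with $U_a(0)=a$ and $U_a'(0)=0$. It is even and periodic; let $\Pi(a)$ be its minimal period. On $[0,\Pi(a)/2]$ it increases from $a$ to the number $b>\sqrt n$ with $G(b)=G(a)$. We also set $U_{\sqrt n}\equiv\sqrt n$. The closed curves among these are the curves of Anciaux. The interval in the next lemma appears in his work \cite{Anc}. We include a proof because we need the strict inequalities for every $a$.

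\begin{lemma}\label{period}
The function $\Pi$ is real analytic on $(0,\sqrt n)$, and
\[
\frac\pi n<\Pi(a)<\pi\sqrt{\frac2n},\qquad\lim_{a\to0}\Pi(a)=\frac\pi n .
\]
\end{lemma}

\begin{proof}
$\Pi$ is a transversal return time of an analytic differential equation, so it is analytic. Set
\[
y=r^2/n,\qquad q=ye^{1-y},\qquad g=G(r)/G(\sqrt n)=q^{n/2}.
\]
Each $g\in(0,1)$ corresponds to two values $y_-<1<y_+$. Let $g_0$ be the value of $g$ at $r=a$. Using $d\phi=\tan\psi\,dr/r$, $\sin\psi=g_0/g$ and $dg/g=n(1-y)\,dr/r$, we get
\[
\Pi(a)=\frac\pi n\int_{g_0}^1K\,d\mu,\qquad
K(g)=\sqrt{1-g^2}\Bigl(\frac1{1-y_-}+\frac1{y_+-1}\Bigr),
\]
where
\[
d\mu=\frac{2g_0\,dg}{\pi g\sqrt{(g^2-g_0^2)(1-g^2)}}
\]
is a probability measure on $(g_0,1)$. As $g_0\to0$ this measure concentrates at $g=0$, where $K\to1$. So it remains to prove $1<K<\sqrt{2n}$.

With $v=1-y_-$ we have $g^2\le q^2=(1-v)^2e^{2v}<1-v^2$. This gives $K>1$.

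For the upper bound we claim that
\begin{equation}\label{elem}
1-q^2<\frac{9(y-1)^2}{(y+2)^2}\qquad(y\ne1).
\end{equation}
This is equivalent to $q^2(y+2)^2>(4y-1)(5-2y)$, which is trivial unless $\frac14<y<\frac52$. In that interval the logarithm of the quotient of the two sides vanishes at $y=1$ and has derivative
\[
\frac{4(y-1)^3(4y+5)}{y(y+2)(4y-1)(5-2y)} .
\]
This proves \eqref{elem}. It says that both $\frac1{1-y_-}-\frac13$ and $\frac1{y_+-1}+\frac13$ are less than $(1-q^2)^{-1/2}$. Since $1-g^2\le\frac n2(1-q^2)$, we obtain $K<\sqrt{2n}$.
\end{proof}

\subsection{Critical points of the radius}
If $r$ is constant on some $\gamma_t$, the solution is a shrinking circle from then on, and Theorem \ref{main1} is clear. We exclude this case until the end of Section \ref{sec:sing}. Following necks by means of Theorem \ref{sturm} is a method of Altschuler, Angenent and Giga \cite{AAG}. The reflection argument below is adapted from Chen and Matano \cite{CM}.

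\begin{lemma}\label{critical}
For $t$ close to $\Ts$, the critical points of $r$ on $\gamma_t$ are nondegenerate and form finitely many smooth paths $x_i(t)$. Along each path, any continuous real lift of $\phi$ has a finite limit $\phi_i$ as $t\to\Ts$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{evol} and Theorem \ref{sturm}, applied to $(r^2)_x$.

Suppose the second fails for $x_i$. Then $\phi(x_i(t),t)$ is not eventually constant, and it takes some value $c\in\R/2\pi\omega_0\Z$ at times tending to $\Ts$. At each of these times $\gamma_t$ is tangent to its image under the reflection $\phi\mapsto2c-\phi$, which is also a solution. By Theorem \ref{aoz}(i) the two solutions coincide at some time, and hence from then on. The reflection then permutes the critical points. It fixes $x_i(t)$ at one time, so by continuity it does so at all later times. Thus $\phi(x_i(t),t)$ is eventually constant, a contradiction.
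\end{proof}

\section{Singularities for simple profile curves}\label{sec:sing}

\subsection{The rescaled flow}
Until the proof of Theorem \ref{main1} we assume that
\begin{equation}\label{origin}
\liminf_{t\to\Ts}\,\min_{\gamma_t}r=0,
\end{equation}
and $r,\sigma,f,\Delta,E$ refer to the rescaled curve $\widetilde\gamma_s$. Its normal velocity is $-(f-r\sin\psi)\nu$, and \eqref{evol} becomes
\begin{equation}\label{revol}
(\partial_s-\Delta)r^2=2(r^2-n),\quad(\partial_s-\Delta)\alpha=0,\quad(\partial_s-\Delta)\psi=-\frac n{r^2}\sin2\psi .
\end{equation}

We take $s$ so large that Lemma \ref{critical} applies. The values $a(s)$ of $r$ at a local minimum and $b(s)$ at a local maximum satisfy
\begin{equation}\label{ab}
(a^2)'\ge2(a^2-n),\qquad(b^2)'\le2(b^2-n).
\end{equation}
Hence $b\ge\sqrt n$, since otherwise $b^2$ would become negative. For a local minimum there are two possibilities. Either $a^2\ge ce^{2s}$ for some $c>0$ and all large $s$, so that the unscaled radius stays away from zero, or $a\le\sqrt n$ for all $s$. In the second case we call the minimum \emph{inner}. By \eqref{origin} there is at least one inner minimum.

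Huisken's monotonicity formula \cite{Hu} reads
\[
\frac d{ds}\int r^{n-1}e^{-r^2/2}d\sigma=-D(s),\qquad D:=\int(f-r\sin\psi)^2r^{n-1}e^{-r^2/2}d\sigma .
\]
Call a sequence $s_j\to\infty$ \emph{good} if $D(s_j)\to0$. Since $D$ is integrable, every sequence $s_j\to\infty$ admits good sequences $s_j^\pm$ with
\begin{equation}\label{good}
s_j^-\le s_j\le s_j^+,\qquad s_j^+-s_j^-\to0 .
\end{equation}
The curve consists of a fixed number of arcs on which $r$ is monotone. Therefore \eqref{E} and the Cauchy--Schwarz inequality give
\begin{equation}\label{oscE}
\osc E\le D^{1/2}\Bigl(\int_{\widetilde\gamma_s}r^{n+1}e^{-r^2/2}|dr|\Bigr)^{1/2}\le CD^{1/2}.
\end{equation}

\begin{lemma}\label{limit}
The function $a_0(s)=\min_{\widetilde\gamma_s}r$ has a limit $a_\infty\in[0,\sqrt n]$.
\end{lemma}

\begin{proof}
Let $s_j$ be a good sequence with $a_0(s_j)\to a>0$. By \eqref{oscE}, $|E|\to G(a)$ uniformly. So $r$ stays in a compact subinterval of $(0,\infty)$ and $|\sin\psi|$ is bounded below. In particular $\phi$ is monotone, $\omega_0\ge1$, and the curves are graphs $r=u_j(\phi)$ with bounded slope. As $f-r\sin\psi\to0$ in $L^2$, the $u_j$ are bounded in $W^{2,2}$. A subsequence converges in $C^1$ to a weak, hence smooth, solution of $f=r\sin\psi$ with minimum $a$. This is a translate of $U_a$. Consequently $a$ lies in
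\[
Z=\{\sqrt n\}\cup\{a\in(0,\sqrt n):2\pi\omega_0/\Pi(a)\text{ is a positive integer}\}.
\]
By Lemma \ref{period}, $\Pi$ is analytic and not constant, so $Z$ has no accumulation point in $(0,\sqrt n)$.

Suppose $a_0$ does not converge. Choose $c_1<c_2$ strictly between its lower and upper limits, with $[c_1,c_2]\cap Z=\emptyset$. Then $a_0$ descends through $[c_1,c_2]$ infinitely often. By \eqref{ab}, each descent takes time at least $(c_2^2-c_1^2)/2n$. So there is a good sequence with $a_0(s_j)\in[c_1,c_2]$, a contradiction.
\end{proof}

\begin{proposition}\label{compact}
If $a_\infty>0$, then $\omega_0\ge1$, and $\widetilde\gamma_s$ converges smoothly to a rotation of the curve $r=U_{a_\infty}(\phi)$.
\end{proposition}

\begin{proof}
By the previous proof, $\omega_0\ge1$, and there is $c>0$ such that every interval $[s-1,s]$ with $s$ large contains a time at which $r\le1/c$ and $c\le\psi\le\pi-c$. We have $r\ge a_\infty/2$, and $|\sin2\psi|\le2\min(\psi,\pi-\psi)$ for $\psi\in[0,\pi]$. So \eqref{revol} and the maximum principle give such bounds at time $s$ too, with a smaller constant independent of $s$.

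Thus $\widetilde\gamma_s$ is a graph $r=u(\phi,s)$ with $u$, $1/u$ and $u_\phi$ bounded. The quasilinear equation for $u$ is then uniformly parabolic, and all derivatives of $u$ are bounded. By \eqref{good} and the previous proof, every subsequential limit of $u(\cdot,s)$ is a translate of $U_{a_\infty}$.

If $a_\infty=\sqrt n$ we are done. Otherwise, fix a local minimum $x_i$ and let $\phi_i$ be its limiting angle from Lemma \ref{critical}. Each subsequential limit has $u'=0$ and $u''\ge0$ at $\phi_i$. The maxima of $U_{a_\infty}$ are nondegenerate, so the limit is $U_{a_\infty}(\,\cdot-\phi_i)$.
\end{proof}

\subsection{Necks}
In this subsection $a_\infty=0$. Let $x_1,\dots,x_N$ be the inner minima, with values $a_1(s),\dots,a_N(s)$.

Along a good sequence $E\to0$ uniformly, by \eqref{oscE}. Since $|E|=G(r)$ at critical points of $r$, all $a_i$ tend to $0$ and all local maxima $b$ tend to $\infty$ along such a sequence. By \eqref{ab},
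\[
a_i(s_j)^2\le a_i(s_j^+)^2+2n(s_j^+-s_j),\qquad b(s_j)\ge e^{s_j-s_j^+}\,b(s_j^+).
\]
So the same limits hold as $s\to\infty$ without restriction. The local minima that are not inner also tend to $\infty$.

Hence, for each $R>0$ and large $s$, the set $\widetilde\gamma_s\cap\{r\le R\}$ consists of $N$ arcs $\Gamma_i(R,s)$, one through each $x_i$. The flow does not depend on the orientation, so we may orient each arc separately, with $\psi=\pi/2$ at $x_i$. Lift $\phi$ continuously to $\R$ along the arc. The arc consists of an incoming and an outgoing \emph{sheet}, which are graphs $\phi=\phi_i^-(r,s)$ and $\phi=\phi_i^+(r,s)$ over $r\ge a_i$. Put
\[
\chi_i^\pm=\arctan(r\,\partial_r\phi_i^\pm),\qquad w_i=\phi_i^+-\phi_i^- .
\]
Then $\psi=\chi_i^+$ on the outgoing sheet and $\psi=\pi+\chi_i^-$ on the incoming one. Embeddedness gives $w_i>0$ for $r>a_i$, and also $w_i<2\pi\omega_0$ if $\omega_0\ge1$. If $\omega_0=0$, then $w_i$ is bounded because $\phi$ is.

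\begin{lemma}\label{sheets}
As $s\to\infty$, all derivatives of $\phi_i^\pm(r,s)$ of positive order tend to zero, locally uniformly in $r\in(0,\infty)$.
\end{lemma}

\begin{proof}
Fix a sheet and drop the indices. Along good sequences $|\sin\chi|=|E|/G(r)\to0$ locally uniformly. Now let $s_j\to\infty$ be arbitrary and $R>0$. On the part of the sheet where $R/2\le r\le2R$ we have $|\chi|<\pi/2$, and by \eqref{revol} both $(\partial_s-\Delta)\chi$ and $(\partial_s-\Delta)(r^2-R^2)^2$ are bounded there. On this part the maximum principle gives, for $s\ge s_j^-$,
\[
|\chi|\le\sup_{[R/2,2R]}|\chi(\cdot,s_j^-)|+C_1(r^2-R^2)^2+C_2(s-s_j^-).
\]
Here $C_1$ is chosen so that the second term exceeds $\pi/2$ at $r=R/2$ and $r=2R$, and then $C_2$ is chosen large. Both are locally uniform in $R$. Taking $r=R$ and $s=s_j$ shows that $\chi\to0$ locally uniformly.

The graph satisfies
\[
r\phi_s=\bigl(n\phi+\arctan(r\phi_r)\bigr)_r-r^2\phi_r .
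\]
So $\phi_r$ solves a quasilinear equation in divergence form, which is now uniformly parabolic on compact intervals of $r$. Interior estimates bound all derivatives of $\phi_r$. By interpolation they tend to zero, and by the equation so do $\phi_s$ and its derivatives.
\end{proof}

The area between the two sheets of $\Gamma_i(R,s)$ is
\[
B_i(R,s)=\int_{a_i}^Rw_i\,r\,dr=\frac12\int_{\Gamma_i(R,s)}(R^2-r^2)\,d\phi .
\]
The normal $\nu$ points into this region, so the area changes at the rate $\int_{\Gamma_i}(f-r\sin\psi)\,d\sigma=\int_{\Gamma_i}(d\alpha-r^2d\phi)$. This gives
\begin{equation}\label{B}
\partial_sB_i=2B_i+(n-R^2)w_i-\pi+\chi_i^+-\chi_i^- ,
\end{equation}
with the right side evaluated at $r=R$. Our first use of \eqref{B} is a one-dimensional version of the argument of Neves \cite{Ne} with a primitive of the Liouville form.

\begin{lemma}\label{neck}
As $s\to\infty$, $\phi_i^\pm\to\phi_i\pm\frac\pi{2n}$ locally smoothly. The arc $a_i^{-1}\Gamma_i(1,s)$ converges in $C^1_{\mathrm{loc}}$ to the curve $r^n\cos n(\phi-\phi_i)=1$, $|\phi-\phi_i|<\frac\pi{2n}$.
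\end{lemma}

\begin{proof}
Since $w_i$ is bounded, Lemma \ref{sheets} gives $B_i(1,s)-\frac12w_i(1,s)\to0$ and $\partial_sw_i(1,s)\to0$. Integrating \eqref{B} at $R=1$ over $[s,s+1]$, we find $nw_i(1,s)\to\pi$. So the values of $\alpha$ at the two ends of $\Gamma_i(1,s)$ differ by $o(1)$.

Fix $S>0$ and let $c(s)$ be one of these values. By Lemma \ref{sheets}, $|\alpha-c(s)|=o(1)$ at both ends of $\Gamma_i(1,s')$, uniformly for $s'\in[s-S,s]$. The total variation of $\alpha$ is bounded, so $|\alpha-c(s)|\le C$ on $\Gamma_i(1,s-S)$ for large $s$, with $C$ independent of $S$. For $r\le1$,
\[
(\partial_s-\Delta)\bigl(e^{-s}(2-r^2)\bigr)=e^{-s}(2n-2-r^2)>0 .
\]
The maximum principle now yields $|\alpha-c(s)|\le o(1)+2Ce^{-S}$ on $\Gamma_i(1,s)$. As $S$ is arbitrary, the oscillation of $\alpha$ on $\Gamma_i(1,s)$ tends to zero.

At $x_i$ we have $\alpha\to\frac\pi2+n\phi_i$ by Lemma \ref{critical}. So this limit holds uniformly on the arc. Evaluating $\alpha=\psi+n\phi$ at the two ends gives the first assertion.

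Parametrize $a_i^{-1}\Gamma_i(1,s)$ by arclength from $x_i$. It lies in $\{r\ge1\}$ and solves
\[
r_\sigma=\cos(\alpha-n\phi),\qquad r\phi_\sigma=\sin(\alpha-n\phi),
\]
with initial values tending to $(1,\phi_i)$. By continuous dependence it converges in $C^1_{\mathrm{loc}}$ to the solution with $\alpha\equiv\frac\pi2+n\phi_i$. On that solution $r^n\sin\psi=1$, which is the stated curve.
\end{proof}

The next lemma is the main step. It shows that the area of a region bounded by pairs of collapsing sheets would have to grow exponentially.

\begin{lemma}\label{disjoint}
For fixed $R$ and large $s$, the $N$ regions between the sheets of the arcs $\Gamma_i(R,s)$ are pairwise disjoint. If $\omega_0\ge1$, then $N<2n\omega_0$.
\end{lemma}

\begin{proof}
Consider the intervals $S_i=[\phi_i^-,\phi_i^+]\subset\R/2\pi\omega_0\Z$, which depend on $r\ge a_i$ and $s$. The interval $S_i$ is a point at $r=a_i$, and endpoints of different intervals never meet. So two of the intervals are either disjoint or strictly nested, and the alternative does not depend on $r$ or on large $s$. If all are disjoint and $\omega_0\ge1$, then $N\le2n\omega_0$, because $w_i\to\pi/n$. It remains to exclude two cases.

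\emph{Case 1: $S_j\subset S_i$ for some $j\ne i$.} Choose the lifts accordingly and put
\[
V=B_i-B_j,\qquad m_1=\phi_i^+-\phi_j^+,\qquad m_2=\phi_j^--\phi_i^- .
\]

\emph{Case 2: the intervals are disjoint and $N=2n\omega_0$.} Put
\[
V=\pi\omega_0R^2-\sum_iB_i ,
\]
and let $m_1,\dots,m_N$ be the lengths of the gaps between consecutive intervals.

In both cases $0<V\le CR^2$, $m_k>0$ and $V_R=R\sum_km_k$. When we combine the equations \eqref{B}, the constant terms cancel; in Case 2 this uses $N\pi=2\pi n\omega_0$. The difference of the angles $\chi$ on the two sides of the $k$-th gap equals $c_kR\,\partial_Rm_k$, where $c_k$ is the mean value of $(1+v^2)^{-1}$ between the two values of $v=R\phi_r$. By Lemma \ref{sheets}, $c_k\to1$ in $C^1_{\mathrm{loc}}$. We obtain
\begin{equation}\label{V}
V_s=2V+\sum_k\bigl((n-R^2)m_k+c_kR\,\partial_Rm_k\bigr).
\end{equation}

For small $\delta>0$ and $\delta\le R\le1/\delta$ set
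\[
\eta(R)=(R-\delta)(1-\delta R)e^{-R^2/2},\qquad\Theta(R)=\int_R^{1/\delta}\eta .
\]
Since $n\ge2$,
\[
(n-R^2)\eta-(R\eta)'\ge(1-R^2)\eta-R\eta'=\delta(R^2-1)e^{-R^2/2}.
\]
The right side is positive for $R>1$, and greater than $-Re^{-R^2/2}$ for $\delta\le R\le1$. As $\delta\to0$, the difference $\Theta-e^{-R^2/2}$ tends to zero uniformly on $[\delta,1]$. Fix $\delta$ such that $\frac32\Theta\ge e^{-R^2/2}$ there. Then
\[
(n-R^2)\eta-(R\eta)'+\tfrac32R\,\Theta>0\qquad\text{on }[\delta,1/\delta].
\]
The interval is compact, so for large $s$ this still holds with $(c_kR\eta)_R$ in place of $(R\eta)'$.

Now consider
\[
I(s)=\int_\delta^{1/\delta}\eta V\,dR=\Theta(\delta)V(\delta,s)+\sum_k\int_\delta^{1/\delta}R\,\Theta\,m_k\,dR .
\]
We use \eqref{V} and integrate by parts, noting that $\eta$ vanishes at both endpoints. For large $s$ this gives
\begin{align*}
I'&=2I+\sum_k\int_\delta^{1/\delta}m_k\bigl((n-R^2)\eta-(c_kR\eta)_R\bigr)\,dR\\
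&\ge2I-\frac32\sum_k\int_\delta^{1/\delta}R\,\Theta\,m_k\,dR\ \ge\ \frac12I .
\end{align*}
But $I$ is positive and bounded, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main1}]
There are three cases.

Suppose first that \eqref{origin} fails. Then $\gamma_t$ stays in a compact subset of $\Sigma$, and by Theorem \ref{aoz}(ii) it shrinks to a round point. This forces $\omega_0=0$. By \eqref{area}, $\Ts=1/\eps$ and $|\Omega_t|=2\pi(\Ts-t)$. Roundness then bounds $(\Ts-t)k^2$, so the singularity is of type-1 by \eqref{A}. Thus (a), (b), (c) and the conclusion of (i) hold.

Next suppose that \eqref{origin} holds and $a_\infty>0$. Proposition \ref{compact} gives (a), (c) and the conclusion of (i). Since $|\Omega_t|\to0$, equation \eqref{area} gives (b).

Finally suppose that \eqref{origin} holds and $a_\infty=0$. Lemmas \ref{neck} and \ref{disjoint} give the description in (ii). By \eqref{A}, the rescaled second fundamental form has norm at least $1/a_1(s)$ at $x_1$, so (a) fails.

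Inside $\{r\le R\}$, the rescaled region $\widetilde\Omega_s$ is the union of the $N$ regions of Lemma \ref{disjoint} if $\omega_0=0$, and the complement of this union if $\omega_0\ge1$. So its area in $\{r\le R\}$ tends to
\[
N\,\frac{\pi R^2}{2n}\qquad\text{or}\qquad(2n\omega_0-N)\,\frac{\pi R^2}{2n},
\]
respectively. Both coefficients are positive and $R$ is arbitrary. Hence
\[
|\widetilde\Omega_s|=\frac{1-\eps t}{2(\Ts-t)}\,|\Omega_0|\to\infty ,
\]
and so $\Ts<1/\eps$. In particular $|\Omega_t|$ does not tend to zero, and the curves do not converge to the origin. By \eqref{origin} they cannot converge to any other point. Thus (b) and (c) fail as well.
\end{proof}

\section{Rotationally symmetric profile curves}\label{sec:sym}

Let $\omega_0\ge1$ and $P=2\pi\omega_0/l$. A starshaped curve $r=u_0(\phi)$ is $l$-symmetric if $u_0$ is $P$-periodic. We obtain type-2 singularities by comparing enclosed areas with those of a self-similar curve stretched in the angular direction.

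\begin{proposition}\label{pinch}
Let $u_0>0$ be smooth, even, $P$-periodic, nonconstant, and nondecreasing on $[0,P/2]$. The curve $r=u_0(\phi)$ develops a type-2 singularity, with $\Ts<1/\eps$, in each of the following cases:
\begin{itemize}
\item[(a)] $u_0(\phi)=U_a(\phi\,\Pi(a)/P)$, where $a\in(0,\sqrt n)$ is such that $\Pi<P$ on $(0,a]$;
\item[(b)] $P\ge\pi\sqrt{2/n}$.
\end{itemize}
\end{proposition}

Case (b) with $\omega_0=1$ and $P=\pi$ covers all non-circular ellipses centred at the origin.

\begin{proof}
Integrating $d\alpha=r^2d\phi$ over a period shows that $U_a^2$ has mean value $n$. So $u_0^2$ has mean value $n$ in case (a), and in case (b) we arrange this by scaling. Then $1/\eps=\frac12$.

Suppose the assertion is false. By Theorem \ref{main1}, $\Ts=\frac12$. So the rescaled flow starts from $u_0$ at $s_0=\frac12\log2$, and it converges smoothly. By \eqref{revol} the curves remain starshaped, say $r=u(\phi,s)$. The function $u$ is even and $P$-periodic, and $u^2$ has mean value $n$ by \eqref{area}. By the strong maximum principle, $u_\phi>0$ on $(0,P/2)$ for $s>s_0$.

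Define
\[
B(R,s)=\frac12\int_0^P(R^2-u^2)_+\,d\phi,\qquad B_c(R)=\frac P2(R^2-n)_+ .
\]
Then $B\ge B_c$, with equality for $R\notin(\min u,\max u)$. For $s>s_0$ the function $B$ is $C^1$ in $R$. It is smooth where $w:=B_R/R$ lies in $(0,P)$, and there the computation leading to \eqref{B} gives
\[
B_s=Q[B]:=2B+(n-R^2)w-2\arccot(Rw_R/2).
\]

Let $a$ be such that $\Pi<P$ on $(0,a]$. Put $\kappa=P/\Pi(a)>1$ and $b=\max U_a$. Let $B^a,w^a$ be the quantities $B,w$ for one period of $U_a$, so that $Q[B^a]=0$ on $(a,b)$. The stretched function $U_a(\phi/\kappa)$ has period $P$ and area function $B^*=\kappa B^a$. On $(a,b)$ we have $w^a_R>0$, hence
\[
Q[B^*]=2\kappa\arccot(Rw_R^a/2)-2\arccot(\kappa Rw_R^a/2)>0 .
\]
Outside $(a,b)$ we have $B^*=B_c$.

We may assume $B(\cdot,s_0)\ge B^*$. In case (a) this is an equality. In case (b) every $a$ is admissible by Lemma \ref{period}. Since $u_0$ is nonconstant, $B(\cdot,s_0)-B_c$ has a positive lower bound near $R=\sqrt n$. As $a\to\sqrt n$, the interval $(a,b)$ shrinks to $\sqrt n$ and $B^*\to B_c$ uniformly. So it suffices to take $a$ close to $\sqrt n$.

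We claim that $B\ge B^*$ for all $s$. Otherwise $e^{-3s}(B^*-B)$ has a positive maximum over $(0,\infty)\times[s_0,s_1]$ for some $s_1$. It is attained at a point with $s>s_0$ and $a<R<b$. There $w=\kappa w^a\in(0,P)$, so $B$ is smooth nearby and $w_R\ge\kappa w_R^a$. At this point
\[
3(B^*-B)\le-B_s\le Q[B^*]-Q[B]\le2(B^*-B),
\]
which is impossible. This proves the claim.

It follows that $\min u\le a$ for all $s$. So the limit is $U_{a'}$ for some $a'\le a$. It is even, $P$-periodic and monotone on $[0,P/2]$, and therefore $\Pi(a')=P$. This contradicts the choice of $a$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main2}]
(i) The flow preserves the symmetry, which permutes the inner minima freely. In case (ii) of Theorem \ref{main1} we would therefore have $l\le N<2n\omega_0$. So case (i) holds. The radial function of the limit is $P$-periodic with $P\le\pi/n$. By Lemma \ref{period} it is constant.

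(ii) Now $P>\pi/n$. By Lemma \ref{period} there is $a$ with $\Pi<P$ on $(0,a]$. Let $u_0(\phi)=U_a(\phi/\kappa)$, where $\kappa=P/\Pi(a)$. By Proposition \ref{pinch}(a), it only remains to check that this curve is tamed. On a starshaped curve the function $v=r^{-n}$ satisfies
\[
v_{\phi\phi}+n^2v=\frac{nv}{\sin^2\psi}\,\alpha_\phi ,
\]
so the curve is tamed if and only if $v_{\phi\phi}+n^2v>0$. This holds for $v=U_a^{-n}$, since there $f=r\sin\psi>0$. After stretching, the expression becomes
\[
\kappa^{-2}(v_{\phi\phi}+n^2v)+(1-\kappa^{-2})n^2v>0 .\qedhere
\]
\end{proof}

\section{Monotone tori with a type-2 singularity at time $1/\eps$}\label{sec:torus}

\subsection{Reduction to a curve flow}
Give the rectangle $M=(0,\frac\pi2)\times(-\frac\pi2,\frac\pi2)$ the metric $d\theta^2+\rho^2d\phi^2$, where $\rho=\sin\theta\cos\theta$. For an embedded closed curve $c\subset M$, oriented counterclockwise, let
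\[
L(c)=\bigl\{e^{i\xi}(p\cos\theta,\ q\,e^{i\phi}\sin\theta):\xi\in\R,\ p,q\in S^1\subset\R^2,\ (\theta,\phi)\in c\bigr\}.
\]
This set lies in the unit sphere of $\C^4$. A point of it determines $(\theta,\phi)$, and it determines $(e^{i\xi},p,q)$ up to a common sign. So $L(c)$ is an embedded $4$-torus.

Define $\psi$ by $\theta_\sigma=\cos\psi$ and $\rho\phi_\sigma=\sin\psi$. Let $F$ be the position vector and $J$ the complex structure. Consider the unit vectors $\partial_\xi=JF$ and $X=\partial_\sigma-\phi_\sigma\sin^2\theta\,\partial_\xi$, together with the unit tangents of the $p$- and $q$-circles. They form a unitary frame tangent to $L(c)$. So $L(c)$ is Lagrangian, and the determinant of the frame gives the Lagrangian angle
\[
\alpha=4\xi+2\phi+\psi+\mathrm{const}.
\]
Moreover $F^*\lambda=\frac12(d\xi+\sin^2\theta\,d\phi)$.

The periods of $(H,F^*\lambda)$ are $(0,0)$ on the $p$- and $q$-circles and $(8\pi,\pi)$ on the $\xi$-circle. On $c$ they are $(2\pi,|\Omega|)$, where $\Omega\subset M$ is the region enclosed by $c$. These four cycles span $H_1(L(c);\R)$. Hence $L(c)$ is monotone with $\eps=8$ if $|\Omega|=\pi/4$.

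The mean curvature vector is
\[
J\nabla\alpha=-4F+fJX,\qquad f:=d\alpha(X)=\psi_\sigma+2\phi_\sigma\cos2\theta=k+\langle\nabla\log\rho,\nu\rangle ,
\]
where $k$ is the geodesic curvature and $\nu$ the outer normal of $c$. The vector $JX$ projects to $-\nu$. Therefore, if $c_s$ moves with velocity $-f\nu$, then
\begin{equation}\label{lift}
L_t=\sqrt{1-8t}\;L(c_s),\qquad s=-\tfrac18\log(1-8t),
\end{equation}
is a mean curvature flow. By Stokes' theorem,
\[
\frac d{ds}|\Omega|=-\int f\,d\sigma=8|\Omega|-2\pi .
\]
So the condition $|\Omega|=\pi/4$ is preserved.

\subsection{Long-time existence}
Let $c_0\subset M$ be an ellipse in the coordinates $(\theta,\phi)$, with centre $(\frac\pi4,0)$, axes parallel to the coordinate axes, and $|\Omega|=\pi/4$. Such an ellipse exists. Indeed, $\rho\ge\frac12(1-|\frac{4\theta}\pi-1|)$, so already the rhombus inscribed in $\overline M$ has area at least $\pi^2/12>\pi/4$.

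\begin{proposition}\label{immortal}
The solution $c_s$ exists in $M$ for all $s\ge0$.
\end{proposition}

\begin{proof}
The reflection symmetries in $\phi=0$ and $\theta=\pi/4$ are preserved. The coordinates satisfy
\[
\theta_s=\theta_{\sigma\sigma}-2\frac{\rho'}\rho(1-\theta_\sigma^2),\qquad\phi_s=\phi_{\sigma\sigma}+3\frac{\rho'}\rho\,\theta_\sigma\phi_\sigma .
\]
So $\max|\phi|$ is nonincreasing. By Theorem \ref{sturm}, applied to $\theta_x$ and $\phi_x$, each coordinate keeps exactly two critical points, both nondegenerate.

Let $a(s)=\min_{c_s}\theta$. In $\{\theta\le\pi/4\}$ the curve consists of the graphs $\phi=\pm\frac12w(\theta,s)$ over $\theta\ge a(s)$, and $w$ is strictly increasing in $\theta$ there. Extend $w$ by zero for $\theta<a(s)$, and put
\[
B(\theta,s)=\int_0^\theta w\rho\,d\theta .
\]
As in \eqref{B}, $B_s$ is the integral of $f$ over the part of $c_s$ below the level $\theta$. For $\theta>a(s)$ this gives
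\begin{equation}\label{B4}
B_s=2\arctan(\rho w_\theta/2)-\pi+2w\cos2\theta+8B .
\end{equation}

Let $B_*=\frac\pi4\sin^2\theta$, which corresponds to $w\equiv\pi/2$, and let $V=B_*-B$. Then $V=0$ at $\theta=0$, and also at $\theta=\pi/4$ because $|\Omega|=\pi/4$. The derivative $V_\theta=\rho(\frac\pi2-w)$ changes sign exactly once. So $V>0$ on $(0,\frac\pi4)$ and $V_\theta(\frac\pi4,s)<0$. Since $w_\theta\ge0$, equation \eqref{B4} implies
\begin{equation}\label{V4}
V_s\ge V_{\theta\theta}+\frac{\rho'}\rho V_\theta+8V\qquad\text{for }a(s)<\theta<\tfrac\pi4 .
\end{equation}

Let $h$ be the positive Dirichlet eigenfunction on $[\frac\pi{16},\frac\pi4]$ with $h''+\frac{\rho'}\rho h'=-\mu h$, $\mu>0$, scaled so that $h\le V(\cdot,0)$. Wherever $V<e^{-\mu s}h$ we have $V<B_*$. There $B>0$, so $\theta>a(s)$ and \eqref{V4} applies. The maximum principle therefore gives
\begin{equation}\label{lower}
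V\ge e^{-\mu s}h\qquad\text{on }[\tfrac\pi{16},\tfrac\pi4].
\end{equation}

Next we construct stationary barriers. On any curve in $M$,
\begin{equation}\label{clairaut}
(\rho^2\sin\psi)_\sigma=\rho^2f\cos\psi .
\end{equation}
For small $\delta>0$ and $\delta\le\theta\le\pi/8$ put
\[
\chi_\delta=\arcsin\frac{\rho(\delta)^2}{\rho(\theta)^2},\qquad w_\delta=2\int_\delta^\theta\frac{\tan\chi_\delta}\rho\,d\theta,\qquad B_\delta=\int_\delta^\theta w_\delta\,\rho\,d\theta ,
\]
and let $w_\delta=B_\delta=0$ for $\theta<\delta$. By \eqref{clairaut}, the graphs $\phi=\pm\frac12w_\delta$ form an arc with $f=0$. So $B_\delta$ is a stationary solution of \eqref{B4} for $\theta>\delta$. The equation $f=0$ also gives $\cos2\theta\,dw_\delta=-d\chi_\delta$, whence $w_\delta\ge\frac\pi2-\chi_\delta$. Consequently $B_\delta\ge B_*-o(1)$ as $\delta\to0$, uniformly on $[0,\frac\pi8]$.

Suppose the maximal time $S$ is finite. By \eqref{lower}, $V(\frac\pi8,s)$ has a positive lower bound for $s<S$. The same is true of $V(\cdot,0)$ on the part of $[0,\frac\pi8]$ where $B(\cdot,0)>0$. So we can fix $\delta$ such that $B\le B_\delta$ on the parabolic boundary of $[0,\frac\pi8]\times[0,S)$.

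Assume that $e^{-9s}(B-B_\delta)$ has a positive maximum over $[0,\frac\pi8]\times[0,s_1]$ for some $s_1<S$. At the maximum point $B>0$, hence $w_\delta=w>0$. So both functions are smooth there, and $w_\theta\le w_\delta'$. Now \eqref{B4} gives $9(B-B_\delta)\le B_s\le8(B-B_\delta)$, which is impossible.

Thus $B\le B_\delta$, and so $a(s)\ge\delta$ for all $s<S$. By symmetry, the curves stay in a compact subset of $M$. By Theorem \ref{aoz}(ii) they shrink to a point, contradicting $|\Omega|=\pi/4$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main3}]
First let $n=4$. By Proposition \ref{immortal} and Theorem \ref{aoz}(i), the flow \eqref{lift} is smooth and embedded for $t<\frac18$. It shrinks to the origin at $\Ts=\frac18=1/\eps$.

Since $\frac d{ds}\int\rho\,d\sigma=-\int f^2\rho\,d\sigma$, there are $s_j\to\infty$ with $\int f^2\rho\,d\sigma\to0$. By \eqref{clairaut} and the Cauchy--Schwarz inequality, the oscillation of $\rho^2\sin\psi$ on $c_{s_j}$ tends to zero. This function vanishes where $\phi$ is maximal, and has absolute value $\rho(a(s))^2$ where $\theta$ is minimal. So $a(s_j)\to0$.

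Where $\theta$ is minimal, $\partial_\theta$ is a unit normal of $L(c_s)$. The curvature vector of the $q$-circle has component $-\cot a(s)$ in this direction. Hence
\[
(\Ts-t)\sup_{L_t}|A|^2\ge\tfrac18\cot^2a(s).
\]
The right side is unbounded, so the singularity is of type-2.

For $n>4$, take the product with $n-4$ circles of radius $\frac12$ centred at $0\in\C$. Each of them has monotonicity constant $8$ and shrinks to the origin at time $\frac18$. The product therefore has all the required properties.
\end{proof}

\end{document}
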